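\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Up}{{\Uparrow}}

\title{\Large\bf An elementary proof of Stroganov's eigenvalue formula\\
for the supersymmetric eight-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The periodic eight-vertex model with an odd number $L$ of vertical lines and
weights satisfying $(a^2+ab)(b^2+ab)=(c^2+ab)(d^2+ab)$ is studied. A short proof
is given of the theorem of Hagendorf and Li\'enardy that $(a+b)^L$ is a doubly
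degenerate transfer-matrix eigenvalue whose eigenstates are the ground states of
an XYZ chain. The proof rests on a trace identity for anticommuting matrices and
a computation with $2\times2$ block matrices. It needs no supercharges,
cohomology or elliptic functions. It also makes the statement about the
degeneracy precise: the multiplicity is two for real weights with $ab>0$ and, at
fixed length and anisotropy, for all but finitely many ratios $a/b$. Examples
show that exceptional ratios do occur.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

This article concerns the transfer matrix $\T$ of the eight-vertex model
\cite{baxterbook} on a cylinder with $L$ vertical lines, for non-zero weights
that satisfy
\begin{equation}
  (a^2+ab)(b^2+ab)=(c^2+ab)(d^2+ab).
  \label{eqn:Weights}
\end{equation}
This case is known as the supersymmetric eight-vertex model. Baxter
\cite{baxter89} found a very simple solution of its inversion relation, and
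Stroganov \cite{stroganov1,stroganov2} conjectured that for odd $L=2n+1$ this
solution, $\Theta_n=(a+b)^{2n+1}$, is an eigenvalue of $\T$. The corresponding
eigenstates have a rich combinatorial structure
\cite{razumov,zinnjustin,brasseur}. They are related to the periodic XYZ
Hamiltonian
\begin{equation}
  H=-\frac12\sum_{j=1}^L\left(J_x\sigma_j^x\sigma_{j+1}^x
  +J_y\sigma_j^y\sigma_{j+1}^y+J_z\sigma_j^z\sigma_{j+1}^z\right),
  \label{eqn:H}
\end{equation}
where the site $L+1$ is the site $1$, with the real anisotropy parameters
\begin{equation}
  J_x=1+\zeta,\quad J_y=1-\zeta,\quad J_z=\frac{\zeta^2-1}{2},\qquad
  \zeta=\frac{cd}{ab}.
  \label{eqn:J}
\end{equation}

Hagendorf and Li\'enardy \cite[Theorem~1.1]{HL} proved the conjecture and
identified the eigenstates with the ground states of $H$. Their proof, later
adapted to open boundaries \cite{HL2}, builds on the lattice supersymmetry of
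\cite{HF,hagendorf13}. It writes $H$, on a translation sector and up to a
constant, as the anticommutator of two nilpotent operators that change the
length of the chain. It then computes their homology and cohomology, derives a
commutation relation with $\T$, and evaluates a combinatorial sum. The
degeneracy is treated with the elliptic parameterisation of the weights. We know
of no other proof. The separation of variables of Niccoli and Terras \cite{NT}
describes the whole spectrum for odd $L$, but for generic crossing and
inhomogeneity parameters.

Our purpose is to give a simpler proof. For real $\zeta\neq0$, let $\F_\zeta$ be
the set of non-zero weights, real or complex, that satisfy \eqref{eqn:Weights}
and $cd=\zeta ab$.

\begin{theorem}
\label{thm:Main}
Let $L=2n+1$, $n\geqslant1$, and let $\zeta\neq0$ be real. The space
$\mathcal G$ of ground states of the Hamiltonian \eqref{eqn:H}, \eqref{eqn:J} is
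two-dimensional, and the following holds for weights in $\F_\zeta$.
\begin{enumerate}
\item[(i)] The transfer matrix acts on $\mathcal G$ as multiplication by
$\Theta_n=(a+b)^{2n+1}$.
\item[(ii)] The eigenvalue $\Theta_n$ has algebraic multiplicity two, so that its
eigenspace is $\mathcal G$, unless $a/b$ lies in a finite set that depends only
on $n$ and $\zeta$. There are no exceptions among the real weights with $ab>0$.
\item[(iii)] For positive weights, $\Theta_n$ is the largest eigenvalue of $\T$.
\end{enumerate}
\end{theorem}

The statement in \cite{HL} mentions no exceptional weights. For an individual
transfer matrix they cannot be avoided: the weights $(1,-1,1,-1)$ satisfy
\eqref{eqn:Weights} and give $\T=0$ (see Section~\ref{sec:EV}). The argument for
the degeneracy in \cite[Proposition~3.1]{HL} uses the eigenvalue equation at all
values of the spectral parameter. It therefore shows that $\mathcal G$ is the
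\emph{joint} eigenspace of the commuting family of transfer matrices. Since
$a/b$ varies with the spectral parameter, this result is contained in (i) and
(ii).

The main ingredient of the proof is a family of matrix product states, built
from three matrices with the same square. The transfer matrix preserves this
family. For odd $L$, a trace identity reduces one component of each such state
to the case $L=1$, where $\T=a+b$. The only results we quote are the
Perron--Frobenius theorem and Sutherland's relation $[\T,H]=0$, both of which
are used in \cite{HL} as well.

Several ideas are borrowed. The trace identity is the finite-dimensional case of
the index formula for a pair of projections \cite{effros,ASS,kalton}. Our
matrix relations are modelled on the local supercharge of \cite{HF}, and we found
the matrix $Z$ of Proposition~\ref{prop:Stability} by transcribing the local
relation of \cite[Lemma~3.2]{HL} to matrix product states. The case $m=1$ of
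Proposition~\ref{prop:Cylinder} is, up to transposition, the matrix element
computed in \cite[Proposition~3.5]{HL}. The positivity arguments for
Lemma~\ref{lem:GS} and for (iii) follow \cite{yang,HL}.

The article is organised as follows. Section~\ref{sec:XYZ} treats the ground
states of $H$ and introduces the matrix product states. In
Section~\ref{sec:8V}, we act on these states with the transfer matrix and deduce
Theorem~\ref{thm:Main}. Section~\ref{sec:Conclusion} contains concluding
remarks.

\section{The XYZ spin chain and matrix product states}
\label{sec:XYZ}

Throughout, $L=2n+1$ with $n\geqslant1$. In this section we assume $\zeta>0$.
Negative values are reduced to positive ones in Section~\ref{sec:TM}.

\subsection{The Hamiltonian and its ground states}

\paragraph{Hilbert space.}
The space $V=(\mathbb C^2)^{\otimes L}$ has the orthonormal basis
$\ket{s_1\cdots s_L}$, $s_j\in\{\uparrow,\downarrow\}$. We write
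$V=V_+\oplus V_-$, where $V_+$ and $V_-$ are spanned by the basis states with an
even and an odd number of down spins. The state
$\ket\Up=\ket{{\uparrow\cdots\uparrow}}$ lies in $V_+$. The spin reversal
$\mathcal R=\sigma_1^x\cdots\sigma_L^x$ commutes with $H$. It exchanges $V_+$
and $V_-$ because $L$ is odd.

\paragraph{Positivity.}
We use the Perron--Frobenius theorem \cite[Chapter~8]{meyer} in two forms.
\begin{enumerate}
\item[(PF1)] The spectral radius of an irreducible non-negative matrix is a
simple eigenvalue, with an eigenvector whose components are positive.
\item[(PF2)] Let $M$ have positive entries, and let $Mv=M^tv=\theta v$ for a
unit vector $v$ with positive components. Then $\theta$ is the spectral radius
of $M$, it is algebraically simple, and $(M/\theta)^m\to vv^t$ as $m\to\infty$.
\end{enumerate}

\begin{lemma}
\label{lem:GS}
The Hamiltonian preserves $V_\pm$. Its lowest eigenvalue on $V_+$ is simple and
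has a unit eigenvector $\ket\Psi$ whose components along the basis of $V_+$ are
positive. The states $\ket\Psi$ and $\mathcal R\ket\Psi$ form a basis of
$\mathcal G$.
\end{lemma}

\begin{proof}
The off-diagonal part of $H$ flips two neighbouring spins, with amplitude
$-\zeta$ if they are parallel and $-1$ otherwise. These flips preserve $V_\pm$
and connect any two basis states of $V_+$. Hence (PF1) applies to $\lambda-H$ on
$V_+$ for large $\lambda$. Spin reversal transports the result to $V_-$.
\end{proof}

\subsection{Matrix product states}

To two complex square matrices $x,y$ of equal size we associate the state
\begin{equation}
  \ket{x,y}=\sum_{s_1,\dots,s_L}\tr(M_{s_L}\cdots M_{s_1})\,\ket{s_1\cdots s_L},
  \qquad M_\uparrow=x,\quad M_\downarrow=y.
\end{equation}
Set $r=\sqrt\zeta$. For $\kappa\in\mathbb C$, we call the pair $(x,y)$
\emph{$\kappa$-admissible} if there is a matrix $z$ such that
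\begin{equation}
  (z+x)^2=(z-x)^2=(z+ry)^2=\kappa^2.
  \label{eqn:Admissible}
\end{equation}
Here and below, scalars stand for multiples of the identity matrix. The
conditions on $z\pm x$ are equivalent to
\begin{equation}
  zx+xz=0,\qquad z^2+x^2=\kappa^2.
  \label{eqn:Anti}
\end{equation}

\begin{lemma}
\label{lem:Trace}
If $(x,y)$ is $\kappa$-admissible, then
$\langle\Up\ket{x,y}=\tr x^{2n+1}=\kappa^{2n}\tr x$.
\end{lemma}

\begin{proof}
For odd $k$, the matrix $z$ anticommutes with $x^k$. Hence
$\tr(z^2x^k)=\tr(zx^kz)=-\tr(z^2x^k)$, and this trace vanishes. From
$x^2=\kappa^2-z^2$ we obtain $\tr x^{k+2}=\kappa^2\tr x^k$. We apply this for
$k=1,3,\dots,2n-1$.
\end{proof}

For $\kappa=1$, the matrices $P=(1+z+x)/2$ and $Q=(1+z-x)/2$ are projections,
and the lemma is the identity $\tr(P-Q)^{2n+1}=\tr(P-Q)$ of
\cite{effros,ASS,kalton}.

\section{The transfer-matrix eigenvalue}
\label{sec:8V}

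We collect standard properties of the transfer matrix in Section~\ref{sec:TM}.
In Section~\ref{sec:MPS} we show that it preserves admissibility.
Theorem~\ref{thm:Main} follows in Section~\ref{sec:EV}.

\subsection{The transfer matrix and its symmetries}
\label{sec:TM}

With an auxiliary copy of $\mathbb C^2$ labelled by $0$, the transfer matrix is
\begin{equation}
  \T=\tr_0(R_{0L}\cdots R_{01}),\qquad
  R=\begin{pmatrix}a&0&0&d\\0&b&c&0\\0&c&b&0\\d&0&0&a\end{pmatrix},
\end{equation}
where $R$ is written in the basis $\ket{{\uparrow\uparrow}},
\ket{{\uparrow\downarrow}},\ket{{\downarrow\uparrow}},
\ket{{\downarrow\downarrow}}$.

\paragraph{Symmetries.}
The matrix $R_{0j}$ flips the auxiliary spin exactly when it flips the spin $j$.
A matrix element of $\T$ therefore vanishes if the two configurations differ at
an odd number of sites. Otherwise it is a sum of two products of $L$ weights.
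Thus $\T$ preserves $V_\pm$, and for positive weights its restriction to $V_+$
has positive entries. Since $R$ commutes with $\sigma^x\otimes\sigma^x$, we have
$[\T,\mathcal R]=0$. We also need three substitutions.
\begin{enumerate}
\item[(S1)] $(c,d)\to(-c,-d)$ conjugates $R$ by $\sigma^z\otimes1$ and leaves
$\T$ unchanged.
\item[(S2)] $c\leftrightarrow d$ transposes $R$ in its second factor and turns
$\T$ into $\T^t$.
\item[(S3)] $d\to-d$ conjugates $R$ by $g\otimes g$, where
$g=\operatorname{diag}(1,\mathrm i)$, and hence $\T$ by $g^{\otimes L}$.
\end{enumerate}
Conjugation by $g^{\otimes L}$ also exchanges $J_x$ and $J_y$ in $H$, which
amounts to $\zeta\to-\zeta$. By (S3), it suffices to prove
Theorem~\ref{thm:Main} for $\zeta>0$. We assume this from now on.

\paragraph{The weights.}
We substitute $cd=\zeta ab$ into \eqref{eqn:Weights} and divide by $ab$. This
shows that $\F_\zeta$ consists of the non-zero weights with
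\begin{equation}
  cd=\zeta ab,\qquad c^2+d^2+(1+\zeta^2)ab=(a+b)^2,
  \label{eqn:Family}
\end{equation}
or, equivalently,
\begin{equation}
  (c\pm d)^2=(a+b)^2-(\zeta\mp1)^2ab.
  \label{eqn:Family2}
\end{equation}
For $b=1$ and large $a$, these two equations have a solution with $c+d>c-d>0$.
Hence $\F_\zeta$ contains positive weights.

\paragraph{Relation to the spin chain.}
Sutherland's theorem \cite{sutherland} (see also
\cite[Section~10.14]{baxterbook}) states that, identically in $a,b,c,d$, the
matrix $\T$ commutes with the Hamiltonian \eqref{eqn:H} with the couplings
\begin{equation}
  (J_x,J_y,J_z)=\bigl(ab+cd,\ ab-cd,\ \tfrac12(a^2+b^2-c^2-d^2)\bigr).
\end{equation}
By \eqref{eqn:Family}, these are $ab$ times the couplings \eqref{eqn:J}. Thus
$[\T,H]=0$ on $\F_\zeta$. By Lemma~\ref{lem:GS}, for all weights in $\F_\zeta$
there is a number $\theta$ such that
\begin{equation}
  \T\ket\Psi=\theta\ket\Psi,\qquad
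  \T\mathcal R\ket\Psi=\theta\,\mathcal R\ket\Psi.
  \label{eqn:theta}
\end{equation}
Our task is to find $\theta$ and its multiplicity.

\subsection{Transfer matrix and matrix product states}
\label{sec:MPS}

Let $R^{ss'}$ be the $2\times2$ matrix with entries
$(R^{ss'})_{\alpha\beta}=\bra{\alpha s}R\ket{\beta s'}$. The matrix elements of
$\T$ are $\tr(R^{s_Ls_L'}\cdots R^{s_1s_1'})$. Acting with $\T$ on a matrix
product state therefore replaces $M_s$ by $\sum_{s'}R^{ss'}\otimes M_{s'}$. In
block form,
\begin{equation}
  \T\ket{x,y}=\ket{X,Y},\qquad
  X=\begin{pmatrix}ax&dy\\cy&bx\end{pmatrix},\quad
  Y=\begin{pmatrix}by&cx\\dx&ay\end{pmatrix}.
  \label{eqn:XY}
\end{equation}

\begin{proposition}
\label{prop:Stability}
Let the weights lie in $\F_\zeta$. If $(x,y)$ is $\kappa$-admissible, then
$(X,Y)$ is $(a+b)\kappa$-admissible.
\end{proposition}

\begin{proof}
Let $z$ be as in \eqref{eqn:Admissible}. We write $w=z+ry$ and define
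\begin{equation}
  Z=\begin{pmatrix}-az-bw&(d/r)\,x\\(c/r)\,x&-bz-aw\end{pmatrix}.
\end{equation}

First, a comparison of the four blocks, with $y=(w-z)/r$, gives
\begin{equation}
  Z\pm X=-A_\pm\otimes(z\mp x)-B_\pm\otimes w,
\end{equation}
where
\begin{equation}
  A_\pm=\begin{pmatrix}a&\pm d/r\\\pm c/r&b\end{pmatrix},\qquad
  B_\pm=\begin{pmatrix}b&\mp d/r\\\mp c/r&a\end{pmatrix}.
\end{equation}
We have $A_\pm+B_\pm=a+b$ and $A_\pm B_\pm=B_\pm A_\pm=ab-cd/\zeta=0$. Since
$(z\mp x)^2=w^2=\kappa^2$, it follows that
\begin{equation}
  (Z\pm X)^2=(A_\pm^2+B_\pm^2)\otimes\kappa^2=(a+b)^2\kappa^2.
\end{equation}

Second, we have
\begin{equation}
  Z+rY=-(a+b)\otimes z+C\otimes x,\qquad
  C=\begin{pmatrix}0&d/r+rc\\c/r+rd&0\end{pmatrix}.
\end{equation}
By \eqref{eqn:Family}, $C^2=c^2+d^2+(\zeta^{-1}+\zeta)cd=(a+b)^2$. The relations
\eqref{eqn:Anti} now give
\begin{equation}
  (Z+rY)^2=(a+b)^2\otimes(z^2+x^2)-(a+b)\,C\otimes(zx+xz)=(a+b)^2\kappa^2.
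\end{equation}
Hence $X,Y,Z$ satisfy \eqref{eqn:Admissible} with $(a+b)\kappa$ in place of
$\kappa$.
\end{proof}

We apply this result to the product state
$\ket\Phi=\bigl(\ket{{\uparrow}}+r^{-1}\ket{{\downarrow}}\bigr)^{\otimes L}$. It
yields a partition function on a cylinder of arbitrary height.

\begin{proposition}
\label{prop:Cylinder}
Let $\T_1,\dots,\T_m$ be transfer matrices with weights
$(a_i,b_i,c_i,d_i)\in\F_\zeta$. Then
\begin{equation}
  \bra\Up\T_m\cdots\T_1\ket\Phi=\prod_{i=1}^m(a_i+b_i)^{2n+1}.
  \label{eqn:Cylinder}
\end{equation}
\end{proposition}

\begin{proof}
We have $\ket\Phi=\ket{1,r^{-1}}$, and this pair of $1\times1$ matrices is
$1$-admissible with $z=0$. By \eqref{eqn:XY} and
Proposition~\ref{prop:Stability}, each $\T_i$ multiplies both $\tr x$ and
$\kappa$ by $a_i+b_i$. Hence $\T_m\cdots\T_1\ket\Phi=\ket{x,y}$ for a
$\kappa$-admissible pair with $\tr x=\kappa=\prod_i(a_i+b_i)$. The claim follows
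from Lemma~\ref{lem:Trace}.
\end{proof}

\subsection{The eigenvalue and its multiplicity}
\label{sec:EV}

We now let the height of the cylinder tend to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Lemma~\ref{lem:GS} gives $\dim\mathcal G=2$. The rest of the proof has three
steps.

First, let $\T_*$ be a transfer matrix with positive weights
$(a_*,b_*,c_*,d_*)\in\F_\zeta$. Let $\theta_*$ be its eigenvalue in
\eqref{eqn:theta}, and set $\Theta_*=(a_*+b_*)^{2n+1}$. By (S2) and
\eqref{eqn:theta}, $\ket\Psi$ is also an eigenvector of $\T_*^t$, with the
eigenvalue $\bra\Psi\T_*^t\ket\Psi=\theta_*$. By (PF2), $\theta_*$ is the
spectral radius of $\T_*$ on $V_+$, it is simple there, and
\begin{equation}
  \lim_{m\to\infty}(\T_*/\theta_*)^m=\ket\Psi\bra\Psi\quad\text{on }V_+.
  \label{eqn:Limit}
\end{equation}
Only the component of $\ket\Phi$ in $V_+$ contributes to \eqref{eqn:Cylinder}.
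Hence
\begin{equation}
  (\Theta_*/\theta_*)^m=\bra\Up(\T_*/\theta_*)^m\ket\Phi
  \;\longrightarrow\;\gamma=\langle\Up\ket\Psi\langle\Psi\ket\Phi>0.
\end{equation}
The powers of a number converge to a non-zero limit only if that number is $1$.
Thus $\theta_*=\Theta_*$ and $\gamma=1$. The restrictions of $\T_*$ to $V_+$ and
$V_-$ are conjugate under $\mathcal R$, so this proves (iii).

Second, let $\T$ have arbitrary weights in $\F_\zeta$. From
\eqref{eqn:Cylinder}, \eqref{eqn:Limit} and \eqref{eqn:theta} we obtain
\begin{equation}
  \Theta_n=\bra\Up\T\,(\T_*/\theta_*)^m\ket\Phi
  \;\longrightarrow\;\bra\Up\T\ket\Psi\langle\Psi\ket\Phi=\theta\gamma=\theta.
\end{equation}
This proves (i).

Third, let $\chi(\lambda)=\det(\lambda-\T|_{V_+})$ and $D=\chi'(\Theta_n)$. By
(i) and spin reversal, $\Theta_n$ has algebraic multiplicity two on $V$ if and
only if $D\neq0$. By the first step, this holds for positive weights. Real
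weights with $ab>0$ have $cd=\zeta ab>0$. They can be made positive by (S1) and
an overall change of sign, which reverses the signs of both $\T$ and $\Theta_n$.
Hence $D\neq0$ for them, too.

In general, $D$ is a homogeneous polynomial in $a,b,c,d$. By (S1) and (S2), it
is even in each of $c+d$ and $c-d$. By \eqref{eqn:Family2}, it therefore agrees
on $\F_\zeta$ with a homogeneous polynomial in $a$ and $b$ alone. This
polynomial is not zero, because $\F_\zeta$ contains positive weights. It thus
vanishes for only finitely many ratios $a/b$, which proves (ii).
\end{proof}

The same limit gives the ground-state energy, which was obtained in
\cite[Theorem~2.6]{HL} from the supersymmetry.

\begin{proposition}
For real $\zeta\neq0$, the ground-state energy of $H$ is $E_0=-L(3+\zeta^2)/4$.
\end{proposition}

\begin{proof}
We may again take $\zeta>0$. For an admissible pair, \eqref{eqn:Admissible} and
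\eqref{eqn:Anti} give $r(zy+yz)=x^2-\zeta y^2$. We multiply by $x^{L-2}$, which
anticommutes with $z$, and take the trace. This yields
$\zeta\tr(x^{L-2}y^2)=\tr x^L$. Therefore
\begin{equation}
  \bra\Up H\ket{x,y}=-L\left(\tfrac12J_z\tr x^L+\zeta\tr(x^{L-2}y^2)\right)
  =E_0\langle\Up\ket{x,y}.
\end{equation}
We apply this to $\T_*^m\ket\Phi$, divide by $\theta_*^m$ and use
\eqref{eqn:Limit}. We find $\bra\Up H\ket\Psi=E_0\langle\Up\ket\Psi$, where
$\langle\Up\ket\Psi\neq0$.
\end{proof}

\paragraph{Exceptional weights.}
We close with two examples which show that the exceptions in (ii) are needed.
Conjugation of $R$ by $\sigma^x\otimes1$ leaves $\T$ unchanged and exchanges
$a\leftrightarrow b$, $c\leftrightarrow d$. For the weights
$(1,-1,1,-1)\in\F_1$ it maps $R$ to $-R$. Hence $\T=(-1)^L\T=0$, and the
eigenspace of $\Theta_n=0$ is all of $V$.

It is not enough to exclude $a+b=0$. Let $L=5$ and consider the weights
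\begin{equation}
  \tfrac12\bigl(1+\sqrt3,\ 1-\sqrt3,\ 3+\sqrt3,\ 3-\sqrt3\bigr)\in\F_{-3},
\end{equation}
for which $\Theta_2=1$ and $E_0=-15$. Conjugation by
$(\sigma^x+\sigma^z)/\sqrt2$ on every tensor factor exchanges $a-b$ with $c+d$
and $J_x$ with $J_z$, and fixes $a+b$, $c-d$ and $J_y$. It leads to the weights
$(a,b,c,d)=(2,-1,\sqrt3,0)$ and the couplings $(4,4,-2)$. For these, the sum of
the five basis states with one down spin is an eigenvector of $\T$ with the
eigenvalue
\begin{equation}
  a^4b+ab^4+c^2(a^3+a^2b+ab^2+b^3)=1=\Theta_2.
\end{equation}
Its energy is $-7$, so it is not a ground state.

\section{Conclusion}
\label{sec:Conclusion}

We have derived Stroganov's eigenvalue and its eigenspace from the invariance of
the relations \eqref{eqn:Admissible} under the transfer matrix. The argument
works at one fixed length. The condition \eqref{eqn:Weights} on the weights
enters through the identity $C^2=(a+b)^2$ for a $2\times2$ matrix. The
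restriction to odd $L$ reflects the fact that all odd powers of a difference of
two projections have the same trace.

Proposition~\ref{prop:Cylinder} allows the weights to change from row to row.
The inhomogeneous conjecture of Razumov and Stroganov \cite{razumov} concerns
weights that change from column to column. Our proof does not cover it, because
the matrix $Z$ would then depend on the site. It would be interesting to find a
site-dependent form of \eqref{eqn:Admissible}, as well as a form suited to the
open boundary conditions of \cite{HL2}.

\begin{thebibliography}{99}

\bibitem{baxterbook}
R.~J. Baxter, \emph{Exactly solved models in statistical mechanics}, Academic
Press, London (1982).

\bibitem{baxter89}
R.~J. Baxter, \emph{Solving models in statistical mechanics}, Adv. Stud. Pure
Math. \textbf{19} (1989) 95.

\bibitem{stroganov1}
Yu.~G. Stroganov, \emph{The importance of being odd}, J. Phys. A \textbf{34}
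(2001) L179, arXiv:cond-mat/0012035.

\bibitem{stroganov2}
Yu.~G. Stroganov, \emph{The 8-vertex model with a special value of the crossing
parameter and the related XYZ spin chain}, in \emph{Integrable structures of
exactly solvable two-dimensional models of quantum field theory}, Kluwer,
Dordrecht (2001).

\bibitem{razumov}
A.~V. Razumov and Yu.~G. Stroganov, \emph{A possible combinatorial point for the
XYZ spin chain}, Theor. Math. Phys. \textbf{164} (2010) 977, arXiv:0911.5030.

\bibitem{zinnjustin}
P.~Zinn-Justin, \emph{Sum rule for the eight-vertex model on its combinatorial
line}, in \emph{Symmetries, integrable systems and representations}, Springer
Proc. Math. Stat. \textbf{40} (2013), arXiv:1202.4420.

\bibitem{brasseur}
S.~Brasseur and C.~Hagendorf, \emph{Sum rules for the supersymmetric
eight-vertex model}, J. Stat. Mech. (2021) 023102, arXiv:2009.14077.

\bibitem{HL}
C.~Hagendorf and J.~Li\'enardy, \emph{On the transfer matrix of the
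supersymmetric eight-vertex model. I. Periodic boundary conditions}, J. Stat.
Mech. (2018) 033106, arXiv:1711.04397. Statement numbers refer to the arXiv
text.

\bibitem{HL2}
C.~Hagendorf and J.~Li\'enardy, \emph{On the transfer matrix of the
supersymmetric eight-vertex model. II. Open boundary conditions}, J. Stat. Mech.
(2020), arXiv:1911.03348.

\bibitem{HF}
C.~Hagendorf and P.~Fendley, \emph{The eight-vertex model and lattice
supersymmetry}, J. Stat. Phys. \textbf{146} (2012) 1122, arXiv:1109.4090.

\bibitem{hagendorf13}
C.~Hagendorf, \emph{Spin chains with dynamical lattice supersymmetry}, J. Stat.
Phys. \textbf{150} (2013) 609, arXiv:1207.0357.

\bibitem{NT}
G.~Niccoli and V.~Terras, \emph{The 8-vertex model with quasi-periodic boundary
conditions}, arXiv:1508.03230.

\bibitem{effros}
E.~G. Effros, \emph{Why the circle is connected: an introduction to quantized
topology}, Math. Intelligencer \textbf{11} (1989) 27.

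\bibitem{ASS}
J.~Avron, R.~Seiler and B.~Simon, \emph{The index of a pair of projections},
J. Funct. Anal. \textbf{120} (1994) 220.

\bibitem{kalton}
N.~J. Kalton, \emph{A note on pairs of projections}, arXiv:math/9709206.

\bibitem{yang}
C.~N. Yang and C.~P. Yang, \emph{One-dimensional chain of anisotropic spin-spin
interactions. I}, Phys. Rev. \textbf{150} (1966) 321.

\bibitem{meyer}
C.~D. Meyer, \emph{Matrix analysis and applied linear algebra}, SIAM,
Philadelphia (2000).

\bibitem{sutherland}
B.~Sutherland, \emph{Two-dimensional hydrogen bonded crystals without the ice
rule}, J. Math. Phys. \textbf{11} (1970) 3183.

\end{thebibliography}

\end{document}
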